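\documentclass[aps,pre]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Empty Convex Sets: The Danzer--Rogers problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of Danzer and Rogers, which asks how small the largest empty convex subset of a body of unit volume in $\mathbb{R}^d$ can be made by placing $n$ points in it. We show that the answer lies between $2^{d-2}/n$ and $800\,d^3\,2^d/n$ for every convex body and all $n$ with $(2d)^{2d}\le n\le\exp(2^{d/2})$. This determines it up to a factor polynomial in $d$ over a doubly exponential range. The lower bound comes from doubling the Voronoi cell of a random location, and the upper bound from inscribing polytopes with about $2^{d/2}$ vertices. For fixed $d$ and large $n$, the known lower bound $(d-o(1))/n$ is raised to $(2^{d-1}-o(1))/n$, and in the plane to $2.43/n$. Finally, the largest empty convex set among random points is found, up to a factor $O(d^3)$, for all larger $n$.
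\end{abstract}
\maketitle

\section{INTRODUCTION}

A basic measure of how well a finite set fills a region is the size of the largest hole that it leaves. When holes are axis-parallel boxes this is the dispersion, whose optimal value has order $1/n$ in each fixed dimension \cite{BC}. Much less is known when they are arbitrary convex sets, a case which arises in computational geometry \cite{DHT} and in the recovery of convex functions from samples \cite{Bonito}.

Let $Q\subset\mathbb{R}^d$, $d\ge2$, be a convex body of volume one. Given a finite set $Y\subset Q$, we call a set \emph{empty} if it contains no point of $Y$, and we write $V(Y)$ for the supremum of the volumes of empty convex subsets of $Q$. The problem of Danzer and Rogers \cite{CFG,DHT} is to estimate $V_Q(n)$, the infimum of $V(Y)$ over sets of $n$ points, and in particular to decide whether $nV_Q(n)$ is bounded. It is the finite form of Danzer's question of whether a set of finite density can meet every convex body of volume one in $\mathbb{R}^d$. Sets meeting all such bodies are called Danzer sets.

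For fixed $d$, the construction of Bambah and Woods \cite{BW} gives $nV_Q(n)=O(\log^{d-1}n)$. Arguments based on $\varepsilon$-nets give $O(\log n)$, and Solomon and Weiss \cite{SW} obtained Danzer sets of the corresponding growth. These arguments first replace a convex set by an inscribed box or ellipsoid, and the standard estimates for that step lose a factor of the form $d^{cd}$. Empty convex bodies among random points in a fixed dimension have recently been studied by Peres and Yang \cite{PY}. In the other direction, the best bound that we have found in the literature is $nV_Q(n)\ge d-o(1)$. It follows from the partitions into about $n/d$ empty convex pieces given by Dumitrescu, Har-Peled and T\'oth \cite{DHT}. These estimates leave the growth with the dimension undecided between linear and superexponential.

Here we show that the growth is exponential, with base exactly $2$. We first prove that $nV_Q(n)\ge2^{d-1}(1-2d^2n^{-1/d})$ for all $d$ and $n$ (section II A). This improves the previous bound for every $d\ge3$. An additional average over shears then gives $nV_Q(n)\ge2.43$ in the plane for large $n$ (section II B).

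We next approximate convex sets from inside by polytopes with exponentially many vertices (section III A) and deduce that $nV_Q(n)\le800\,d^3\,2^d$ whenever $n\le\exp(2^{d/2})$, with no factor $\log n$ (section III B). The bound is attained by random points, and we find how their largest empty convex set grows once $n$ passes this threshold (section III C). We do not decide whether $nV_Q(n)$ is bounded for fixed $d$, and return to this at the end (section IV).

\section{EMPTY SETS IN ARBITRARY CONFIGURATIONS}

Throughout, $B$ is the closed unit ball, $\omega_d$ is its volume, and logarithms are natural. We use John's theorem \cite{John}: for every convex body $K$ there are a point $z$ and an invertible matrix $T$ with $z+TB\subset K\subset z+dTB$. Since $V_Q(n)$ is unchanged by volume-preserving affine maps, we may assume that
\begin{equation}\label{john}
\rho B\subset Q\subset d\rho B,\qquad\text{and hence}\qquad \omega_d(d\rho)^d\ge1 .
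\end{equation}

\subsection{DOUBLED VORONOI CELLS}

For $z,x\in\mathbb{R}^d$ let $D(z,x)$ be the closed ball having the segment $[z,x]$ as a diameter. A point $p$ lies outside this ball exactly when
\begin{equation}\label{thales}
\langle x-z,\,p-z\rangle<|p-z|^2 .
\end{equation}
As a condition on $x$, this defines a convex set which does not contain $p$. Therefore, for every $R>0$, the set
\begin{equation}\label{cell}
W(z)=\{x\in z+RB:\ D(z,x)\cap Y=\emptyset\}
\end{equation}
is convex and empty. It is the Voronoi cell of $z$ in $Y\cup\{z\}$, dilated by $2$ about $z$ and truncated at radius $R$. The balls $D(z,x)$ were used by Elekes \cite{Elekes} to bound volumes of convex hulls. Averaging the Voronoi cell of an added site over its position, as we do next, is an idea of Cheong, Har-Peled, Linial and Matou\v{s}ek \cite{CHLM}.

Let $Y$ have $n$ points, and suppose that $2d^2n^{-1/d}<1$. Take $R=2(n\omega_d)^{-1/d}$, and let $q$ be the volume of $Q'=\{z:z+RB\subset Q\}$. By \eqref{john} we have $R/\rho\le2dn^{-1/d}$, and by convexity $Q'\supset(1-R/\rho)Q$. Hence
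\begin{equation}\label{q}
1\ge q\ge(1-2dn^{-1/d})^d\ge1-2d^2n^{-1/d}.
\end{equation}
For $u\in RB$ put $a(u)=n\omega_d(|u|/2)^d\in[0,1]$. The set of $z$ for which $D(z,z+u)$ meets $Y$ is a union of $n$ balls of radius $|u|/2$, so its volume is at most $a(u)$. Also, $\{u:a(u)\le t\}$ has volume $2^dt/n$. Fubini's theorem now gives
\begin{equation}
\frac1q\int_{Q'}\vol W(z)\,\mathrm{d}z\ \ge\ \frac{2^d}{n}\int_0^q\Big(1-\frac aq\Big)\,\mathrm{d}a=\frac{2^{d-1}q}{n}.
\end{equation}
Each $W(z)$ with $z\in Q'$ lies in $Q$. We conclude that \emph{for every $Q$ and $n$,}
\begin{equation}\label{lower}
V_Q(n)\ \ge\ \frac{2^{d-1}}{n}\big(1-2d^2n^{-1/d}\big),
\end{equation}
the inequality being trivial when the bracket is not positive. In particular, $V_Q(n)\ge2^{d-2}/n$ for $n\ge(2d)^{2d}$.

\subsection{SHEARED CELLS IN THE PLANE}

For $d=2$, equation \eqref{lower} only recovers the known constant $2$. The estimate above is wasteful whenever a disc contains several points of $Y$. We shall show that this happens often after a random shear, and deduce that \emph{for every planar $Q$ and all sufficiently large $n$,}
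\begin{equation}\label{plane}
V_Q(n)\ \ge\ \frac{2.43}{n}.
\end{equation}
Rescale $Q$ to have area $n$, put $c=2.43$, and suppose for a contradiction that $Y$ has $n$ points and meets every convex subset of $Q$ of area at least $c$.

\subsubsection{\textbf{Empty Ellipses}}

Let $g_\theta(x_1,x_2)=(x_1,x_2+\theta x_1)$, and let $D_a$ be the closed disc of area $a\le1.4$ centred at the origin. Its radius is less than one. Fix $\eta>0$, put $\Lambda=2c/\eta^2$, and fix $\Theta>\Lambda$, making these choices so that
\begin{equation}
\kappa:=3\eta+2\Lambda/\Theta<10^{-4}.
\end{equation}
Let $Q_M$ be the set of points of $Q$ at distance at least $M$ from its boundary, where $M$ is a sufficiently large constant depending only on $\eta$ and $\Theta$. We estimate the measure $\mu(a)$ of the set of $(z,\theta)\in Q_M\times[-\Theta,\Theta]$ for which the ellipse $z+g_\theta D_a$ meets $Y$.

For $u\in D_a$ let $C_u=\{w\in D_a:w_1\le u_1-\eta\}$, and let $s(u)$ be its area. If the ellipse meets $Y$, choose a point $p$ of the intersection with least first coordinate and write $p=z+g_\theta u$. Then $p+g_\theta(C_u-u)$ is empty. For fixed $p$ and $\theta$ the map $u\mapsto z$ preserves area, so
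\begin{equation}\label{first}
\mu(a)\le\sum_p\int_{D_a}\big|\{\theta\in[-\Theta,\Theta]:\ p+g_\theta(C_u-u)\text{ is empty}\}\big|\,\mathrm{d}u,
\end{equation}
where the sum is over the points of $Y$ within distance $1+\Theta$ of $Q_M$.

Fix such a $p$, and a $u$ with $s(u)\ge\eta$. Put $t=c/s(u)\in[1,c/\eta]$ and stretch $C_u$ vertically to
\begin{equation}
C_u^*=\{(w_1,tw_2):w\in C_u\}.
\end{equation}
This is a convex set of area $c$. If $M$ is large enough, then $p+g_\theta(C_u^*-u)$ lies in $Q$ for all $|\theta|\le\Theta$, and so it contains a point of $Y$.

For $y\in Y$ let $I_y$ be the set of real $\theta$ with $y\in p+g_\theta(C_u-u)$, and define $I_y^*$ in the same way using $C_u^*$. The condition is that the point
\begin{equation}
w=\big(u_1+y_1-p_1,\ \ u_2+y_2-p_2-\theta(y_1-p_1)\big)
\end{equation}
belongs to $C_u$ or to $C_u^*$, respectively. Its first coordinate does not depend on $\theta$, and membership forces $|y_1-p_1|\ge\eta$. The vertical sections of $C_u$ are symmetric about the horizontal axis. Thus either both sets are void, or $I_y$ is an interval of length at most $2/\eta$ and $I_y^*$ is its dilate by $t$ about its midpoint. In particular $|I_y^*|\le\Lambda$.

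Keep only those $y$ for which $I_y^*$ meets $[-\Theta+\Lambda,\Theta-\Lambda]$. The corresponding $I_y^*$ cover this interval and are contained in $[-\Theta,\Theta]$. Each $I_y$ lies in a component $J$ of $\bigcup I_y$, and since $t\ge1$, the interval $I_y^*$ lies in the dilate of $J$ by $t$ about its midpoint. Summing over the components, we obtain
\begin{equation}
\Big|\bigcup I_y\Big|\ \ge\ \frac1t\Big|\bigcup I_y^*\Big|\ \ge\ \frac{s(u)}{c}\,(2\Theta-2\Lambda).
\end{equation}
The integrand in \eqref{first} is therefore at most $2\Theta\,(1-s(u)/c+\eta+\Lambda/\Theta)$. The added $\eta$ makes this bound valid also when $s(u)<\eta$.

Finally, $s(u)$ differs by at most $2\eta$ from the area of $\{w\in D_a:w_1\le u_1\}$, and by symmetry the integral of that area over $u\in D_a$ is $a^2/2$. It follows that
\begin{equation}\label{mu}
\mu(a)\le2\Theta n\Big(a-\frac{a^2}{2c}+\kappa\Big),\qquad 0<a\le1.4 .
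\end{equation}

\subsubsection{\textbf{The Planar Bound}}

Choose $R$ with $\pi R^2/4=1.4$, and let
\begin{equation}
W(z,\theta)=\{z+g_\theta u:\ |u|\le R,\ (z+g_\theta D(0,u))\cap Y=\emptyset\}.
\end{equation}
This is the set \eqref{cell} formed in sheared coordinates, so it is convex and empty. We let $z$ range over $Q''=Q_{M+R(1+\Theta)}$, whose area is $(1-o(1))n$, and $\theta$ over $[-\Theta,\Theta]$. Then $W(z,\theta)\subset Q$.

For fixed $u$ we have $z+g_\theta D(0,u)=(z+g_\theta u/2)+g_\theta D_a$ with $a=\pi|u|^2/4$. The map $(z,\theta)\mapsto(z+g_\theta u/2,\theta)$ preserves measure and takes $Q''\times[-\Theta,\Theta]$ into $Q_M\times[-\Theta,\Theta]$. Hence \eqref{mu} shows that the mean area of $W(z,\theta)$ is at least
\begin{equation}
4\int_0^{1.4}\Big(1-a+\frac{a^2}{2c}-\kappa\Big)\mathrm{d}a-o(1)
=1.68+\frac{10.976}{14.58}-5.6\kappa-o(1)>2.432-o(1).
\end{equation}
For large $n$ this exceeds $c$, contradicting our assumption on $Y$. This proves \eqref{plane}.

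Applying \eqref{lower} and \eqref{plane} to large balls, we also see that every Danzer set in $\mathbb{R}^d$ has lower density at least $2^{d-1}$, and at least $2.43$ when $d=2$.

\section{CONFIGURATIONS WITHOUT LARGE EMPTY SETS}

We have seen that an empty convex set of volume about $2^d/n$ cannot be avoided. We now show that nothing much larger need exist. The estimates are expressed through
\begin{equation}\label{psi}
L=\max\{2^{d/2},\log n\},\qquad r=\sqrt{1-L^{-2/d}},\qquad \Psi=L\,r^{-d}.
\end{equation}
Note that $1/\sqrt2\le r<1$, and that $\Psi=2^d$ whenever $n\le\exp(2^{d/2})$.

\subsection{INSCRIBED POLYTOPES}

Our aim is a small family of sets, one of which is contained in every large convex subset of $Q$. We use the following theorem of Macbeath \cite{Macbeath}. For $N\ge d+1$ and a convex body $K\subset\mathbb{R}^d$, consider the maximum of $\vol P/\vol K$ over polytopes $P\subset K$ with at most $N$ vertices. Among all convex bodies, this maximum is smallest when $K$ is a ball.

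A standard covering argument, given in Appendix A, shows that $B$ contains a polytope of volume at least $r^d\omega_d/2$ with at most
\begin{equation}\label{N}
N=\big\lfloor3d^{3/2}L\log(9d)\big\rfloor
\end{equation}
vertices. By Macbeath's theorem, every convex body $K$ therefore contains a polytope $P$ with at most $N$ vertices and
\begin{equation}\label{inscribed}
\vol P\ge\tfrac12\,r^d\vol K .
\end{equation}

To pass to a finite family, we first round an affine frame adapted to $P$ and then round the vertices within that frame. In this way the size of $P$ affects only the number of frames. The result, proved in Appendix B, is that for every $0<w\le1$ there is a family $\mathcal F$ of polytopes in $Q$, each of volume at least $w/6$, with
\begin{equation}\label{count}
\log|\mathcal F|\le2d^2\log(21d^4/w)+3Nd\log(9d),
\end{equation}
such that every polytope in $Q$ with at most $N$ vertices and volume at least $w$ contains a member of $\mathcal F$.

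\subsection{RANDOM POINTS}

Let $Y$ consist of $n\ge2$ independent uniform points of $Q$, and put $w=400\,d^3L/n$. If $w>1$, the bound \eqref{upper} below is trivial, so assume that $w\le1$.

Since $d\le2L$, we have $21d^4/w\le n$. The first term of \eqref{count} is thus at most $2d^2L\le d^3L$. The function $x^{-1/2}\log^2x$ is at most $16/e^2$ for $x\ge1$, so $\log^2(9d)\le6.5\sqrt d$. By \eqref{N}, the second term is then at most $58.5\,d^3L$. Consequently the probability that some member of $\mathcal F$ is empty is at most
\begin{equation}
|\mathcal F|\,e^{-nw/6}\le\exp\big(60\,d^3L-66\,d^3L\big)\le\frac1n .
\end{equation}
By \eqref{inscribed}, every convex subset of $Q$ of volume greater than $2wr^{-d}$ contains a member of $\mathcal F$. Hence, \emph{with probability at least $1-1/n$,}
\begin{equation}\label{upper}
V(Y)\ \le\ \frac{800\,d^3\,\Psi}{n}.
\end{equation}

Combining \eqref{lower} and \eqref{upper} gives our main result: \emph{for every convex body $Q\subset\mathbb{R}^d$ of volume one,}
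\begin{equation}\label{main}
\frac{2^{d}}{4n}\ \le\ V_Q(n)\ \le\ \frac{800\,d^3\,2^d}{n}
\qquad\text{whenever}\qquad(2d)^{2d}\le n\le\exp(2^{d/2}).
\end{equation}

\subsection{BEYOND THE THRESHOLD}

We now show that, for random points, the function $\Psi$ in \eqref{upper} is also correct for larger $n$. Suppose that $L=\log n\ge2^{d/2}$. Then $d=O(\log\log n)$, so all the requirements below that $n$ be large hold beyond an absolute constant $n_0$.

Define $\ell$ by $\omega_d\ell^d=L/(4n)$, put $R=\ell/r$, and let $Q'=\{z:z+RB\subset Q\}$. Since $r^{-d}\le2^{d/2}\le L$, we have $\omega_dR^d=\Psi/(4n)\le L^2/n$. As in \eqref{q},
\begin{equation}
\vol Q'\ge1-d^2(L^2/n)^{1/d}\ge\tfrac12
\end{equation}
for large $n$. The balls of radius $2R$ about a maximal $2R$-separated subset of $Q'$ cover $Q'$, and each has volume at most $L^4/n$. For large $n$ we can therefore choose $\lceil\sqrt n\,\rceil$ balls $z_i+RB\subset Q$ with disjoint interiors. We call $z_i+\ell B$ the \emph{core} of the $i$th ball. The cores have total volume at most $1/2$.

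Each core is empty with probability $(1-L/(4n))^n\ge n^{-1/3}$. These events are pairwise negatively correlated, because $(1-2x)^n\le(1-x)^{2n}$ for $0\le x\le1/2$. By Chebyshev's inequality, some core is empty with probability at least $1-n^{-1/6}\ge1/2$.

Condition on which sample points fall in the cores and on their positions, and suppose that some core is empty. Translate so that the first such core is centred at the origin. The remaining points are independent and uniform on the part of $Q$ outside the cores, so each has density at most $2$.

Let $x\in RB$, and choose a unit vector $e$ with $x=|x|e$. Then $D(0,x)\subset D(0,Re)\subset RB$. If $p\in D(0,Re)$ lies outside the core, then $R\langle p,e\rangle\ge|p|^2>\ell^2$. Since $R^2\le2\ell^2$, this gives
\begin{equation}
\Big|p-\frac{\ell^2}{R}e\Big|^2\le\langle p,e\rangle\Big(R-\frac{2\ell^2}{R}\Big)+\frac{\ell^4}{R^2}\le\ell^2(1-r^2).
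\end{equation}
So the part of $D(0,x)$ outside the core has volume at most $\omega_d\ell^d/L=1/(4n)$. It follows that $x$ belongs to the empty convex set $W(0)$ of \eqref{cell} with conditional probability at least $1/2$. The conditional mean of $\vol W(0)$ is thus at least $\Psi/(8n)$, and $\mathbb{E}V(Y)\ge\Psi/(16n)$.

When $\log n\le2^{d/2}$ we have $\Psi=2^d$ and can use \eqref{lower} instead. Together with \eqref{upper} and $V(Y)\le1$, we find that \emph{for all $d\ge2$ and all $n\ge\max\{n_0,(2d)^{2d}\}$,}
\begin{equation}\label{random}
\frac{\Psi}{16\,n}\ \le\ \mathbb{E}V(Y)\ \le\ \frac{801\,d^3\,\Psi}{n}.
\end{equation}
For example, let $n=\lceil\exp(\lambda^d)\rceil$ with $\lambda>1$ fixed. As $d\to\infty$, the quantity $(n\,\mathbb{E}V(Y))^{1/d}$ tends to $2$ if $\lambda\le\sqrt2$, and to $\lambda^2/\sqrt{\lambda^2-1}>2$ if $\lambda>\sqrt2$.

\section{CONCLUSIONS}

We have determined the Danzer--Rogers function, up to a factor $O(d^3)$, for every convex body and all $n$ between $(2d)^{2d}$ and $\exp(2^{d/2})$ (equation \eqref{main}). The base $2$ appears on the two sides for different reasons. In the lower bound it is the factor by which a Voronoi cell can be dilated before it reaches another site. In the upper bound, $2^d$ is the product of the number of vertices of an inscribed polytope and the factor lost in volume, each about $2^{d/2}$. Equation \eqref{random} shows that random points cease to have this base beyond the stated range.

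The lower bounds \eqref{lower} and \eqref{plane} hold for arbitrarily large $n$ and improve the constant $d$ in every dimension $d\ge2$. They do not grow with $n$, however, and the question of whether $nV_Q(n)$ is bounded in a fixed dimension is not settled here. We also do not know whether the factor $d^3$ in \eqref{main} can be replaced by a constant.

\appendix

\section{A Polytope in the Ball}

Put $s=\sqrt{1-r^2}$, so that $s^d=1/L$. For a unit vector $e$, the cap $\{x\in S^{d-1}:\langle x,e\rangle\ge r\}$ projects onto a $(d-1)$-dimensional ball of radius $s$. Log-convexity of the Gamma function gives $\omega_{d-1}/\omega_d\ge\sqrt{d/(2\pi)}$. The normalized area of the cap is therefore at least
\begin{equation}
\frac{\omega_{d-1}s^{d-1}}{d\,\omega_d}\ \ge\ \frac{1}{L\sqrt{2\pi d}} .
\end{equation}
Take a $1/(4d)$-net of $S^{d-1}$ with at most $(1+8d)^d\le(9d)^d$ elements, and choose $N$ independent uniform points on the sphere, with $N$ as in \eqref{N}. The probability that they miss the cap about some net point is at most
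\begin{equation}
(9d)^d\exp\Big(-\frac{N}{L\sqrt{2\pi d}}\Big)<1 .
\end{equation}
Fix a choice that meets all these caps. For every unit vector $e$, one of the chosen points $x$ then satisfies
\begin{equation}
\langle x,e\rangle\ge r-\frac1{4d}\ge r\Big(1-\frac1{2d}\Big).
\end{equation}
Their convex hull contains the ball of this last radius, so its volume is at least $r^d(1-1/(2d))^d\omega_d\ge r^d\omega_d/2$.

\section{Counting Polytopes}

In this appendix we rescale so that $B\subset Q\subset dB$, and measure the volumes of polytopes as fractions of $\vol Q$. Every hyperplane section of $Q$ has $(d-1)$-dimensional volume at most $\frac d2\vol Q$, since $Q$ contains two cones over the section whose heights add up to at least $2$.

Let $P\subset Q$ have at most $N$ vertices and relative volume at least $w$. By John's theorem,
\begin{equation}
z+TB\subset P\subset z+dTB
\end{equation}
for some $z$ and $T$, and necessarily $|z|\le d$ and $\|T\|\le d$. If $\sigma$ is the least singular value of $T$, then $P$ lies in a slab of width $2d\sigma$, and so $w\le d^2\sigma$.

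Round each entry of $z$ and $T$ towards zero to a multiple of $w/(10d^3)$, obtaining $z'$ and $T'$. There are at most $(21d^4/w)^{d^2+d}$ possible pairs $(z',T')$. Both $|z-z'|$ and $\|T-T'\|$ are at most $\sigma/10$, and hence
\begin{equation}\label{frame}
|T^{-1}(z-z')|\le\tfrac1{10},\qquad\|T^{-1}T'-I\|\le\tfrac1{10}.
\end{equation}

Put $h=1/(2d^{3/2})$ and consider the grid $\Gamma=z'+hT'\mathbb{Z}^d$. By \eqref{frame}, every point of $\mathbb{R}^d$ differs from a point of $\Gamma$ by a vector in $\frac1{4d}T'B\subset\frac1{3d}TB$. Let $P_0=P-z$, which contains the symmetric set $TB$, and let $P_1=z+(1-\frac1{2d})P_0$. Move each vertex of $P_1$ to $\Gamma$ by such a vector, and let $P_2$ be the convex hull of the resulting points. Then
\begin{equation}
P_2\subset P_1+\tfrac1{3d}P_0\subset P,\qquad P_1\subset P_2+\tfrac1{3d}P_0 .
\end{equation}
Comparing support functions in the second inclusion gives $P_2\supset z+(1-\frac5{6d})P_0$. The relative volume of $P_2$ is therefore at least $(1-\frac5{6d})^dw\ge w/6$.

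Let $\mathcal F$ be the family of all polytopes $P_2$ obtained in this way. A vertex $z'+hT'm$ of $P_2$ lies in $z+dTB$, so \eqref{frame} gives $h|m|\le\frac{10}{9}(d+\frac1{10})\le2d$, that is, $|m|\le4d^{5/2}$. Once $(z',T')$ is fixed, there are thus at most $(9d^{5/2})^d\le(9d)^{3d}$ choices for each vertex. Listing the vertices as an $N$-tuple, with repetitions if necessary, we obtain
\begin{equation}
|\mathcal F|\le(21d^4/w)^{d^2+d}\,(9d)^{3Nd},
\end{equation}
which implies \eqref{count}.

\begin{thebibliography}{99}

\bibitem{BC} B. Bukh and T.-W. Chao, \emph{Empty axis-parallel boxes}, Int. Math. Res. Not. (2022).

\bibitem{DHT} A. Dumitrescu, S. Har-Peled and C. D. T\'oth, \emph{Minimum convex partitions and maximum empty polytopes}, J. Comput. Geom. \textbf{5} (2014).

\bibitem{Bonito} A. Bonito, A. Cohen, W. Dahmen, R. DeVore, G. Petrova and J. W. Siegel, \emph{Sampling and reconstruction of convex functions}, arXiv:2606.04190.

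\bibitem{CFG} H. T. Croft, K. J. Falconer and R. K. Guy, \emph{Unsolved Problems in Geometry} (Springer, New York, 1991).

\bibitem{BW} R. P. Bambah and A. C. Woods, \emph{On a problem of Danzer}, Pacific J. Math. \textbf{37}, 295 (1971).

\bibitem{SW} Y. Solomon and B. Weiss, \emph{Dense forests and Danzer sets}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49}, 1053 (2016).

\bibitem{PY} Y. Peres and B. Yang, \emph{Maximal volume of convex bodies avoiding random points and lacunary dilates}, arXiv:2610.09790.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in \emph{Studies and Essays Presented to R. Courant} (Interscience, New York, 1948), p. 187.

\bibitem{Elekes} G. Elekes, \emph{A geometric inequality and the complexity of computing volume}, Discrete Comput. Geom. \textbf{1}, 289 (1986).

\bibitem{CHLM} O. Cheong, S. Har-Peled, N. Linial and J. Matou\v{s}ek, \emph{The one-round Voronoi game}, Discrete Comput. Geom. \textbf{31}, 125 (2004).

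\bibitem{Macbeath} A. M. Macbeath, \emph{An extremal property of the hypersphere}, Proc. Cambridge Philos. Soc. \textbf{47}, 245 (1951).

\end{thebibliography}

\end{document}
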